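\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Rems}{Remarks}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\bD}{\mathbf D}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
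\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ad}{ad}

\title{A converse to the Fourier transform for $D$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The purpose of this paper is to find all derived equivalences between rings of twisted differential operators ({\it tdo}'s) on abelian varieties, and between the more general algebras on which the Fourier transform of Polishchuk and Rothstein acts. The main theorem of [PR] starts from an equivalence $\Phi_P$ between the derived categories of $\OO$-modules on $Y$ and $X$, where the kernel $P$ and its inverse are sheaves up to a shift. It attaches to a special $D$-algebra $\cB$ on $Y$ a special $D$-algebra $\Phi_P\cB$ on $X$, and lifts $\Phi_P$ to the derived categories of modules. We remove the condition on $P$ (Theorem \ref{direct}). Our main result is the converse (Theorem \ref{converse}).

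Let $X$ be a complex abelian variety, and let $\cA$ be a twisted enveloping algebra of a Lie algebroid on $X$ which is trivial as a vector bundle. Let $Y$ be {\it any} smooth proper variety, and $\cB$ a twisted enveloping algebra of {\it any} locally free Lie algebroid of finite rank on $Y$. We prove that if $\cB$ and $\cA$ are derived equivalent, then $Y$ is an abelian variety. Moreover, every equivalence is the composition of one whose kernel is supported on the diagonal of $Y$ with one of the transforms $\Phi_P$. For a class of algebras containing all tdo's, the first factor is an isomorphism of algebras and the decomposition is unique. Examples in section \ref{sharp} show that the theorem fails for arbitrary projective $X$, and also for arbitrary special $D$-algebras.

For tdo's the answer is explicit (Theorem \ref{torelli}). Let $\cD_a$ be the tdo on $X$ with class $a\in H^{2,0}\oplus H^{1,1}$. Its derived partners, among all tdo's on all smooth varieties, are the $\cD_b$ on abelian varieties $Y$ such that
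$$\Phi_P^H(e^b)\in\C^*\cdot e^a$$
for some equivalence $\Phi_P$, where $\Phi^H_P$ is the action on cohomology. We also compute the group of autoequivalences. In particular, an abelian variety is distinguished from every other smooth variety by its derived category of $\cD$-modules. On an elliptic curve, $\cD_\lambda$ and $\cD_\mu$ are derived equivalent exactly when $\lambda$ and $\mu$ lie in one $SL_2(\Z)$-orbit, which parallels Rieffel's theorem on irrational rotation algebras [Ri].

The construction of [PR] grew out of the equivalence of Laumon and Rothstein [L], [R], and was extended to kernel algebras by Polishchuk [P]. Theorem \ref{direct} is a formal consequence of the Barr--Beck--Lurie theorem, and we claim no originality for its method. The converse was known in two cases. For $\cA=\OO_X$ and $\cB=\OO_Y$ it follows from Orlov's representability theorem (see [O]) and the theorem of Huybrechts--Nieper-Wisskirchen and Rosay that a Fourier--Mukai partner of an abelian variety is abelian (see [HN]). For untwisted differential operators, Arinkin showed that two {\it abelian} varieties with equivalent derived categories of $\cD$-modules are isomorphic (see Favero [F], where the statement for all smooth varieties is recorded as a conjecture of Orlov). His proof uses that this category is commutative, being that of the universal vector extension, and so does not apply to a general tdo. Recent work [LLT], [La] treats the different problem of sheaves twisted by a Brauer class.

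As in the work of Orlov [O] and Rouquier [Ro], we transport a connected group of autoequivalences from $X$ to $Y$. The obstacle is that a tdo has no modules of finite length over $\OO$, and that Nakayama's lemma fails for families of its modules. We therefore reduce modulo $p$, where the algebras become finite over their centers. This device is borrowed from [BK], [BMR] and [Ti]. In section \ref{charp} we show that point modules on $Y$ go to semi-homogeneous complexes on $X$, in the sense of Mukai [M1] and de Jong--Olsson [dJO]. Only Chern characters and supports have to be lifted back to characteristic zero, which is done in section \ref{proof}.

\begin{notation}
Except in Theorem \ref{direct}, the ground field $k$ is algebraically closed, and varieties are smooth and connected. We write $\bD(\cA)$ for the unbounded derived category of quasi-coherent $\cA$-modules with its dg enhancement, and $\bD(X)=\bD(\OO_X)$. Equivalences are $k$-linear equivalences of dg categories, and functors between these categories are derived. Convolution of kernels is denoted by $\circ$, and $k(x)$ is the skyscraper sheaf at $x$. For an abelian variety $X$, the Poincar\'e bundle on $X\times\hat X$ is $\cP$. Cohomology is singular over $\C$ and $\ell$-adic in characteristic $p$.
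\end{notation}

\section{PBW algebras and kernels}

\subsection{}
We use the language of [BB] and [PR]. A {\it $D$-algebra} on $X$ is a sheaf of $k$-algebras $\cA$ with a homomorphism $\OO_X\to\cA$, whose underlying bimodule comes from a quasi-coherent sheaf $b(\cA)$ on $X\times X$ supported on the diagonal. A sheaf on $X\times X$ is {\it special} if it has an exhaustive filtration $0=F_{-1}\subset F_0\subset\dots$ with quotients $\OO_\Delta\otimes_kV_i$, where the $V_i$ are flat $k$-modules. The algebra $\cA$ is special if $b(\cA)$ is.

\begin{Def}
A $D$-algebra $\cA$ on a variety $X$ is a {\it PBW algebra} if it has an exhaustive algebra filtration $\OO_X=\cA_0\subset\cA_1\subset\dots$ with $\gr\cA\simeq S^\bullet L$ for a vector bundle $L$. It is {\it constant} if $L$ is trivial. It is {\it tight} if $\Hom(\OO_\Delta,b(\cA))=k$, that is, if its only global sections commuting with $\OO_X$ are the scalars.
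\end{Def}

PBW algebras are the same as twisted enveloping algebras of locally free Lie algebroids [PR, Lemma 1.1]. Constant ones are special. On a complex abelian variety, $\OO_X$ and all tdo's are constant and tight.

\begin{Lem}\label{res}
Let $\cC$ be a PBW algebra on $X$. Every coherent $\cC$-module $N$ has a finite resolution by induced modules $\cC\otimes_\OO Q_i$, with $Q_i$ coherent and supported in $\Supp N$. Induction gives an isomorphism $K_0(X)\simeq K_0(\cC)$.
\end{Lem}

\begin{proof}
Choose a good filtration $N_\bullet$. The Chevalley--Eilenberg complex $\cC\otimes\Lambda^\bullet L\otimes N$ is a resolution of $N$. It is filtered by the subcomplexes with terms $\cC\otimes\Lambda^iL\otimes N_{n-i}$. The $n$-th quotient is induced from the degree $n$ part of the Koszul complex of $\gr N$, which is exact for $n\gg0$. So for large $n$ the $n$-th subcomplex is the required resolution, and induction is surjective on $K_0$. A left inverse is $N\mapsto[\gr N\otimes^{\mathbb L}_{S^\bullet L}\OO_X]$, which is additive and independent of the good filtration.
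\end{proof}

The modules induced from perfect complexes are compact and generate $\bD(\cC)$. By the lemma, the compact objects are the bounded complexes with coherent cohomology.

\subsection{}
Let $\cA$ and $\cB$ be PBW algebras on proper varieties $X$ and $Y$. By derived Morita theory [To], the colimit preserving functors $\bD(\cB)\to\bD(\cA)$ are the functors $N\mapsto K\circ_\cB N$ with $K\in\bD(\cA\boxtimes\cB^{op})$. We denote a functor and its kernel by the same letter.

Call $K$ {\it finite} if it is bounded and coherent over the smaller algebra $\OO_X\boxtimes\cB^{op}$. By Lemma \ref{res}, applied to this algebra, a finite kernel has a class
$$[K]\in K_0(X\times Y).$$
When $Y$ is a point and $\cB=k$, a finite kernel is an object of $\bD(\cA)$ which is bounded and coherent over $\OO_X$, and its class is the usual one.

\begin{Lem}\label{finite}
(i) A composition of finite kernels is finite, and $[K_1\circ K_2]=[K_1]\circ[K_2]$.

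(ii) An equivalence $K:\bD(\cB)\to\bD(\cA)$ is finite and has connected support in $X\times Y$. Furthermore,
\begin{equation}\label{ext}
\Ext^i_{\OO_X\boxtimes\cB^{op}}(K,K)\simeq\Ext^i_{X\times X}(\OO_\Delta,b(\cA)).
\end{equation}
\end{Lem}

\begin{proof}
(i) Let $K_2$ go from $\cC$ to $\cB$. By Lemma \ref{res} we may replace $K_1$ by an induced module $Q_1\circ b(\cB)$. The composition is then $Q_1\circ K_2$, and we may replace $K_2$ by $Q_2\circ b(\cC)$. The result is induced from $Q_1\circ Q_2$, which is coherent by properness.

(ii) The functor $-\circ_\cA K$ is an equivalence $\bD(\OO_X\boxtimes\cA^{op})\to\bD(\OO_X\boxtimes\cB^{op})$. It takes $b(\cA)$, which is induced from $\OO_\Delta$, to $K$. This gives finiteness and \eqref{ext}. The ring $\Hom(\OO_\Delta,b(\cA))$ lies in the domain $H^0(X,\cA)$. Hence $K$ is indecomposable and its support is connected.
\end{proof}

\begin{Lem}\label{spread}
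Let $k=\C$ and let $K$ be an equivalence. Then $X,Y,\cA,\cB,K$ have models over a regular finitely generated subring $R\subset\C$ with the following property. At every geometric closed point $s$ of $\operatorname{Spec}R$ the kernel $K_s$ is an equivalence, and $[K_s]$ and $\Supp K_s$ are the reductions of $[K]$ and $\Supp K$.
\end{Lem}

\begin{proof}
The kernels $K$ and $K^{-1}$ are bounded coherent complexes, so they descend to some $R$. Let $N$ be a cohomology sheaf of the model of $K$, and let $N_0$ be a large coherent $\OO$-submodule generating it. Finiteness of $K$ gives $\cA_1N_0\subset N_0\cB$ over $\C$, hence over a localization of $R$. So the model of $K$ is finite, and likewise that of $K^{-1}$. Their two compositions are then bounded and coherent, and the isomorphisms with $b(\cA)$ and $b(\cB)$ descend after enlarging $R$.

Filter $N$ by the subsheaves $N_0\cB_i$. By generic flatness we may assume that $\gr N$ is flat over $R$. Then $N$, $N_0$ and $\gr N$ commute with reduction. The class of $N$ is computed from $\gr N$, and $\Supp N=\Supp N_0$.
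\end{proof}

\section{The transform and its converse}

\subsection{}
We first remove the restriction on the kernel from the theorem of [PR].

\begin{Thm}\label{direct}
Let $k$ be a commutative ring, let $X$ and $Y$ be quasi-compact, separated, flat $k$-schemes, and let $P\in\bD(X\times Y)$ be any kernel invertible under convolution. For every special $D$-algebra $\cB$ on $Y$ there is a special $D$-algebra $\Phi_P\cB$ on $X$ with $b(\Phi_P\cB)=P\circ b(\cB)\circ P^{-1}$, and an equivalence
$$\Phi_P:\bD(\cB)\to\bD(\Phi_P\cB)$$
which acts by $P\circ-$ on the underlying complexes of $\OO$-modules.
\end{Thm}

\begin{proof}
By [To], $\bD(Y\times Y)$ is the monoidal $\infty$-category of colimit preserving $k$-linear endofunctors of $\bD(Y)$. Conjugation by $P$ is a monoidal equivalence with $\bD(X\times X)$. It preserves colimits and takes $\OO_\Delta\otimes V$ to $\OO_\Delta\otimes V$. By induction along the filtration, it takes special sheaves to special sheaves.

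A special sheaf is flat on both sides. So its convolution powers are sheaves, namely its ordinary tensor powers as a bimodule, and the mapping spaces between them are discrete. Thus an algebra structure on a special sheaf in the $\infty$-categorical sense is the same as a $D$-algebra structure. This defines $\Phi_P\cB$.

The forgetful functor $\bD(\cB)\to\bD(Y)$ is conservative and preserves colimits, and its left adjoint is $\cB\otimes_\OO-$. By the Barr--Beck--Lurie theorem [Lu, Theorem 4.7.3.5], $\bD(\cB)$ is the category of modules in $\bD(Y)$ over the algebra $b(\cB)$. The same holds for $\Phi_P\cB$, and $P\circ-$ identifies the two categories of modules.
\end{proof}

The forgetful functors are exact and conservative, so the lift respects $\bD^-$, $\bD^+$ or $\bD^b$ whenever $P\circ-$ and its inverse do. For proper varieties, $\Phi_P$ preserves the class of constant PBW algebras (apply it to the filtration), and it preserves tightness. The lift has kernel $P\circ b(\cB)$, whose class is $[P]$.

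\subsection{}
The following is our main result. It is proved in section \ref{proof}.

\begin{Thm}\label{converse}
Let $\cA$ be a constant PBW algebra on a complex abelian variety $X$. Let $\cB$ be a PBW algebra on a proper variety $Y$, and let $K:\bD(\cB)\to\bD(\cA)$ be an equivalence.
\begin{enumerate}
\item $Y$ is an abelian variety, and $K\simeq\Phi_P\circ M$. Here $P$ is an invertible kernel on $X\times Y$, and $M:\bD(\cB)\to\bD(\Phi_P^{-1}\cA)$ is an equivalence whose kernel is supported on the diagonal.
\item If $\cB$ is constant, one can choose $P$ so that the cohomology sheaves of $M$ are special.
\item If $\cB$ is constant and both algebras are tight, one can choose $P$ so that $M$ is induced by an isomorphism of $D$-algebras $\Phi_P^{-1}\cA\simeq\cB$. The kernel $P$ and this isomorphism are uniquely determined by $K$.
\end{enumerate}
\end{Thm}

\subsection{}\label{sharp}
The following examples show the limits of the theorem. In them, $E$ is an elliptic curve.

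\begin{Rems}
1. One cannot take for $X$ an arbitrary projective variety. Let $E^\natural\to E$ be the universal vector extension, and let $\cE$ be the non-split extension of $\OO_E$ by itself. Put $X=E\times\mathbb P^1$ and $Y=\mathbb P(\cE)$. Since $\cE$ becomes trivial on $E^\natural$, the $\mathbb G_a$-torsors $X\times_EE^\natural\to X$ and $Y\times_EE^\natural\to Y$ have isomorphic total spaces. Their algebras of functions are constant and tight, and have equivalent categories of modules. But $\bD(X)\not\simeq\bD(Y)$, because $\dim HH^1=h^1(\OO)+h^0(T)$ is $5$ for $X$ and at most $3$ for $Y$. We do not know whether the theorem extends to non-uniruled $X$.

2. One cannot allow arbitrary special $D$-algebras, even commutative domains with a special filtration in the sense of [PR]. Let $C=E\setminus\{0\}$ and $\cA=\cB=\OO_E\otimes H^0(C,\OO)$. The automorphism $(x,c)\mapsto(x+c,c)$ of $E\times C$ gives an autoequivalence which is not as in (1). Otherwise $\Phi_P^{-1}(k(z))$ would be supported at $z-c$ for every $c\in C$.

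3. Tightness is needed in (3). Let $X=Y$ be a point and $\cA=\cB=U(\mathfrak{sl}_2)$. The trivial module is $3$-spherical. The spherical twist along it shifts this module and fixes the other finite-dimensional simple modules, so it is not a shift of a Morita equivalence.

4. By the uniqueness of enhancements [CNS], a $\C$-linear exact equivalence between the bounded derived categories of coherent modules implies the existence of an equivalence in our sense. So the classification of derived equivalent algebras does not depend on the use of enhancements.
\end{Rems}

\section{Point modules in positive characteristic}\label{charp}

\subsection{}
Let $X$ be an abelian variety of dimension $g$, for the moment in any characteristic. For $\xi=(a,\alpha)\in X\times\hat X$ put $T_\xi E=t_a^*E\otimes\cP_\alpha$. A bounded coherent complex $E$ is {\it semi-homogeneous} if $T_\xi E\simeq E$ for all $\xi$ in an abelian subvariety $\Lambda\subset X\times\hat X$ of dimension at least $g$. The Fourier transform and tensoring by line bundles preserve this property [M2]. The next lemma is essentially due to Mukai.

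\begin{Lem}\label{semi}
Let $E$ be semi-homogeneous.

(a) If some cohomology sheaf of $E$ has positive rank, then all of them are vector bundles, and $\ch E=\rk E\cdot e^\delta$ with $\delta\in NS(X)_\Q$.

(b) If $\ch E\ne0$ and $L$ is ample, then $\chi(E\otimes L^n)\neq0$ for $n\gg0$.

(c) If $\ch E$ is a nonzero multiple of the class of a point, then $E$ has finite support.
\end{Lem}

\begin{proof}
(a) Let $F$ be a cohomology sheaf of rank $r>0$, and let $\phi:X\to\hat X$ be the homomorphism attached to $\det F$. Taking determinants gives $\phi(a)+r\alpha=0$ on $\Lambda$. So $\Lambda\to X$ has finite kernel and is surjective. Hence every cohomology sheaf is locally free, and $\delta=c_1(F)/r$ depends only on $\Lambda$. The same relation shows that $r_X^*F\otimes(\det F)^{-r}$ is invariant under translations. Such a bundle is an iterated extension of line bundles in $\Pic^0(X)$ [M1, Theorem 4.17]. Therefore $\ch F=re^\delta$.

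(b) For $n\gg0$ the cohomology sheaves of the Fourier transform of $E\otimes L^n$ are vector bundles, not all zero. By (a), its Chern character is $\chi(E\otimes L^n)$ times an exponential. This Chern character is nonzero.

(c) The Fourier transform of $E$ satisfies (a) with $\delta=0$. The relation $\phi(a)+r\alpha=0$ now shows that its group $\Lambda$ consists of pure translations. So its cohomology sheaves are iterated extensions of line bundles in $\Pic^0(\hat X)$, which are the transforms of points.
\end{proof}

We also need an uncertainty principle in cohomology.

\begin{Lem}\label{uncertainty}
For nonzero $u,e\in H^{ev}(X)$, the class
$$A(u,e)=\int_{x\in X}u(x)\,e(x+a)\,\ch\cP(x,\alpha)\in H^*(X\times\hat X)$$
has a nonzero component of degree at most $2g$.
\end{Lem}

\begin{proof}
Let $u_0$ and $e_0$ be the lowest nonzero components of $u$ and $e$, of degrees $m$ and $n$. The component of $u(x)e(x+a)$ of total degree $m+n$ is $u_0(x)e_0(x+a)\ne0$. Let $i$ be the least degree in $a$ that occurs in it. Clearly $i\le n$. The substitution $x\mapsto x-a$ preserves this least degree and produces $u_0(x-a)e_0(x)$, so also $i\le m$. The Fourier transform in $x$ maps $H^j(X)$ isomorphically onto $H^{2g-j}(\hat X)$. Thus $A(u,e)$ has a nonzero component of degree $i+2g-(m+n-i)\le2g$.
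\end{proof}

\subsection{}
For the rest of this section $k$ has characteristic $p$, and $\cB$ is a PBW algebra on a proper variety $Y$. We identify $Y$ with its Frobenius twist $Y^{(1)}$ as a topological space. The subsheaf $\OO_Y^p$ is central in $\cB$.

Jacobson's argument for enveloping algebras applies to $\cB$. On an affine open set, let $l\in\cB_1$. The operators $\ad(l^{p^i})=(\ad l)^{p^i}$ lie in the noetherian module of $\OO^p$-linear endomorphisms of $\cB_1$. So some element $l^{p^n}-\sum_{i<n}c_il^{p^i}$ with $c_i\in\OO^p$ is central, and its symbol is $\bar l^{\,p^n}$. It follows that the center of $\cB$ is a finitely generated $\OO_Y^p$-algebra, and that $\cB$ is a finite module over it.

Let $Z$ be the relative spectrum of the center. It is affine over $Y^{(1)}$, and $\cB$-modules can be viewed as sheaves on $Z$. A {\it point module} is a simple $\cB$-module of finite dimension over $k$. It is supported at one closed point of $Z$. Every closed point carries a finite nonempty set of point modules, and their dimensions are bounded independently of the point.

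\begin{Lem}\label{action}
Let $G$ be an abelian variety, and let $F$ be a finite kernel from $\cB$ to $\OO_G\boxtimes\cB$. Suppose that its fibers satisfy $F_0\simeq\operatorname{id}$ and $F_hF_{h'}\simeq F_{h+h'}$ for $h,h'\in G(k)$. Then every $F_h$ preserves the complexes whose total cohomology is finite-dimensional.
\end{Lem}

\begin{proof}
Let $\Sigma\subset G\times Z\times Z$ be the support of $F$, the last factor being the source. Since $F$ is finite, $\Sigma$ is finite over $G\times Y^{(1)}\times Z$, hence proper over $G\times Z$. So the set $\Omega\subset G\times Z$ over which $\Sigma$ has finite fibers is open. It contains $0\times Z$ by Nakayama's lemma. If $(h,z)\in\Omega$, then $F_h$ takes complexes supported at $z$ to complexes with finite support.

Let $S$ be a point module at $z$. By Lemma \ref{finite}, $F(S)$ is coherent over $\OO_{G\times Y}$. It therefore suffices to show that each $F_hS$ has finite support. The support $W\subset G\times Z$ of $F(S)$ is finite over $G\times Y^{(1)}$, hence complete. Its fiber over $h$ is $\Supp F_hS$, which is nonempty and connected because $\operatorname{End}(F_hS)=k$. Over the nonempty open set $U=\{h:(h,z)\in\Omega\}$ the fibers are thus single points.

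Choose an irreducible component $W'$ of $W$ which maps onto $G$. Given $h$, choose $(h,z')\in W'$. The open set
$$\{(h_1,z_1)\in W':(h-h_1,z_1)\in\Omega\}$$
contains $(h,z')$. As $W'$ is irreducible, this set also contains a closed point $(h_1,z_1)$ with $h_1\in U$. Then $F_{h_1}S$ is supported at $z_1$, so $F_hS\simeq F_{h-h_1}F_{h_1}S$ has finite support.
\end{proof}

\begin{Prop}\label{points}
Let $\cA$ be a constant PBW algebra on an abelian variety $X$ of dimension $g$, and let $K:\bD(\cB)\to\bD(\cA)$ be an equivalence. Then $\dim Y\le g$, and for every point module $S$ the complex of $\OO_X$-modules $E=K(S)$ is semi-homogeneous.
\end{Prop}

\begin{proof}
Since $\OO_X^p$ is central in $\cA$, we can tensor $\cA$-modules by line bundles on $X^{(1)}$. The Poincar\'e bundle of $G_1=\Pic^0(X^{(1)})$ thus gives a finite kernel as in Lemma \ref{action}, for the algebra $\cA$. On underlying complexes, $G_1$ acts by tensor product through the isogeny $G_1\to\hat X$ given by Frobenius pull-back. Apply the same construction to the PBW algebra $\Phi_\cP\cA$ on $\hat X$, and transport it back by Theorem \ref{direct}. We get a second such kernel, for a group $G_2$ which acts on underlying complexes by translations through an isogeny $G_2\to X$.

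Let $G=G_2\times G_1$, with the isogeny $\rho:G\to X\times\hat X$. Applying the two kernels in turn to $E$ gives a family $\cE$ of complexes of $\cA$-modules over $G$. Up to a line bundle on $G$, its underlying complex is the pull-back under $\rho$ of the family $E(x+a)\otimes\cP(x,\alpha)$. Let $\cF=K^{-1}(\cE)$. This is coherent over $\OO_{G\times Y}$, and $\cF_0=S$.

Apply Lemma \ref{action} to the conjugates by $K$ of our two kernels. It shows that every $\cF_h$ has finite support, which is a single point because $\operatorname{End}(\cF_h)=k$. So the support $W\subset G\times Z$ of $\cF$ is complete and maps bijectively to $G$. In particular, it is irreducible of dimension $2g$.

For a general $y'\in Y$, the fiber of $W\to Y$ over $y'$ is empty or has codimension $\dim Y$. Hence $\ch(\cF|_{G\times y'})$ vanishes in degrees less than $2\dim Y$. By Lemma \ref{finite}, this class equals $\rho^*A(\ch u,\ch E)$ up to the Chern character of a line bundle, where $u$ is the restriction of $[K^{-1}]$ to $y'\times X$. Now $\chi(u\cdot([K]\circ[\OO_Y]))=1$ and $\chi([K^{-1}]\circ[E])=\dim S$, so $\ch u$ and $\ch E$ are nonzero. Lemma \ref{uncertainty} gives $\dim Y\le g$.

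Let $S$ be supported at $z$. Let $W_0$ be an irreducible component through $(0,z)$ of the fiber of $W\to Y$ containing this point. Then $\dim W_0\ge 2g-\dim Y\ge g$. Since $W_0$ is complete and the fibers of $Z\to Y^{(1)}$ are affine, $W_0=G_0\times\{z\}$ for a subvariety $G_0\subset G$ through $0$.

By semicontinuity, for $h$ near $0$ the complex $\cF_h$ is a module of the same dimension as $S$, and $\Hom(S',\cF_h)=0$ for the finitely many point modules $S'\not\simeq S$ at $z$. If also $h\in G_0$, then $\cF_h$ is supported at $z$, so it contains $S$ and equals $S$. Applying $K$, we get $T_{\rho(h)}E\simeq E$ for all $h$ in a neighborhood of $0$ in $G_0$. These points $\rho(h)$ generate an abelian subvariety of dimension at least $g$.
\end{proof}

\section{Proof of the converse}\label{proof}

\subsection{}
We return to the situation of Theorem \ref{converse}, with $g=\dim X$. Put
$$v(K)=\ch([K]\circ[k(y)]).$$
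This class does not depend on $y\in Y$. It lies in $H^*(X,\Z)$, since the Chern character on a torus is integral. If $w\in K_0(X)$ is the direct image of $[K^{-1}]$, then Lemma \ref{finite} gives
\begin{equation}\label{unimodular}
\int_Xv(K)\ch w=\chi(k(y))=1.
\end{equation}

\begin{Lem}\label{vector}
One has $\dim Y\le g$. If $L$ is ample on $X$, then $\int_Xv(K)\ch L^n\ne0$ for $n\gg0$. If the rank $r$ of $v(K)$ is nonzero, then $v(K)=re^\delta$ with $\delta\in NS(X)_\Q$.
\end{Lem}

\begin{proof}
Choose a reduction $K_s$ as in Lemma \ref{spread}, over which $L$ is defined and ample, and a point module $S$. Smooth proper base change identifies $\ch K_s(S)$ with $\dim S\cdot v(K)$. Now apply Proposition \ref{points} and Lemma \ref{semi}(a), (b). The class $\delta$ is the degree two component of $v(K)/r$, so it is algebraic in characteristic zero.
\end{proof}

By Theorem \ref{direct}, we are free to compose $K$ with any equivalence $\Phi_Q:\bD(X)\to\bD(X')$, where $X'$ is an abelian variety. This replaces $\cA$ by another constant algebra.

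\begin{Lem}\label{normalize}
There is such a $Q$ for which $v(\Phi_Q\circ K)$ is the class of a point.
\end{Lem}

\begin{proof}
After tensoring by $L^n$ and applying the Fourier transform, we may assume by Lemma \ref{vector} that $v(K)=re^\delta$ with $r\neq0$.

We use the following results of Mukai ([M1, \S7]; see also [O, \S4]). There is a simple vector bundle $\cE$ with $\ch\cE=r_0e^\delta$ and $\mathcal{E}nd(\cE)\simeq\bigoplus_{\alpha\in\Sigma}\cP_\alpha$, where $\Sigma=\{\alpha:\cE\otimes\cP_\alpha\simeq\cE\}$. The number $r_0^2$ is the degree over $X$ of the abelian subvariety of $X\times\hat X$ defined by the graph of $\delta$. In other words, it is the index in $H_1(X,\Z)$ of the sublattice of those $\gamma$ for which $\delta(\gamma,\cdot)$ is integral.

In a suitable basis of $H^1(X,\Z)$ we have $\delta=\sum(a_i/b_i)\,x_iy_i$, with the fractions in lowest terms. Then $r_0=\prod b_i$, and $\ch\cE=\prod(b_i+a_ix_iy_i)$ is a primitive integral class. So $v(K)$ is an integer multiple of $\ch\cE$. By \eqref{unimodular}, $v(K)=\pm\ch\cE$ and $\chi(\cE\otimes w)=\pm1$.

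Consider $\mathcal U=p_X^*\cE\otimes\cP$ on $X\times\hat X$. It is simple and is invariant under translations by $\Sigma$ in the second factor. So a central extension of $\Sigma$ by $\C^*$ acts on it with weight one. This extension acts on the line bundle $\det p_{\hat X*}(\mathcal U\otimes p_X^*w)$ with weight $\chi(\cE\otimes w)=\pm1$. After a twist by this line bundle or its inverse, $\mathcal U$ descends to $X\times X'$, where $X'=\hat X/\Sigma$.

The formula for $\mathcal{E}nd(\cE)$ shows that $\Ext^*(\cE,\cE\otimes\cP_\alpha)=0$ for $\alpha\notin\Sigma$. Since $X$ and $X'$ have the same dimension and trivial canonical bundles, the criterion of Bondal--Orlov and Bridgeland [H, Chapter 7] shows that the descended bundle defines an equivalence $\bD(X')\to\bD(X)$. Its inverse, shifted if necessary, is the required $\Phi_Q$.
\end{proof}

\begin{Lem}\label{graph}
If $v(K)$ is the class of a point, then $K$ is supported on the graph of an isomorphism $f:Y\to X$. Moreover, $[K]\circ\gamma=f_*(\kappa\gamma)$ for all $\gamma\in K_0(Y)$, where $\kappa\in K_0(Y)$ has rank one.
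\end{Lem}

\begin{proof}
The line bundle $\det(\cP\circ[K])$ on $\hat X\times Y$ has first Chern class zero on each $\hat X\times y$. So it defines a morphism $f_0:Y\to\Pic^0(\hat X)=X$. Choose a reduction as in Lemma \ref{spread} over which $f_0$ is defined.

Let $S$ be a point module of dimension $d$ lying over $y\in Y_s$. By Proposition \ref{points} and Lemma \ref{semi}(c), $K_s(S)$ has finite support. Being indecomposable, it is supported at one point $x$. Thus $d\,[K_s]\circ[k(y)]=d\,[k(x)]$. Applying the Fourier transform and taking determinants, we find
\begin{equation}\label{torsion}
d\,(x-f_0(y))=0 .
\end{equation}

View $K_s$ as a coherent complex on $X_s\times Z$, and let $(x,z)$ be a closed point of its support. Let $N$ be the highest cohomology sheaf which is nonzero at this point. By Nakayama's lemma its fiber there is a nonzero finite-dimensional right $\cB$-module. So $N\otimes_\cB S$ is nonzero at $x$ for some point module $S$ at $z$, and $x\in\Supp K_s(S)$. The images of such points $(x,z)$ are dense in $\Supp K_s\subset X_s\times Y_s$.

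Since $d$ is bounded, \eqref{torsion} shows that the map $(x,y)\mapsto x-f_0(y)$ takes finitely many values on $\Supp K_s$. By properness and semicontinuity of fiber dimension, it takes finitely many values on $\Supp K$. This support is connected by Lemma \ref{finite}. Hence it lies in the graph of a translate $f$ of $f_0$.

By Lemma \ref{res}, $[K]$ is the direct image of a class $\kappa$ on the graph. So $[K]\circ\gamma=f_*(\kappa\gamma)$, and taking $\gamma=[k(y)]$ gives $\rk\kappa=1$. Thus $\kappa$ is a unit. Since $[K]$ is invertible, $f_*:K_0(Y)\to K_0(X)$ is bijective.

Surjectivity of $f_*$ and the inequality $\dim Y\le g$ imply that $f$ is generically finite and surjective. Its degree divides the rank of every class in the image, so $f$ is birational. By Grothendieck--Riemann--Roch, $f_*$ is injective on rational Chow groups. An exceptional divisor would therefore be torsion in $\Pic(Y)$, which is impossible on a proper variety. As $X$ is smooth, a proper birational morphism onto $X$ without exceptional divisors is an isomorphism.
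\end{proof}

Lemmas \ref{normalize} and \ref{graph} prove part (1) of the theorem, with $\Phi_P=\Phi_Q^{-1}\circ f_*$.

\subsection{}
For part (2) we need a criterion for a kernel to be special.

\begin{Lem}\label{special}
Let $Y$ be an abelian variety. The special sheaves on $Y\times Y$ are closed under kernels and cokernels. Let $N$ be a bounded quasi-coherent complex on $Y\times Y$. If $N$ and $\cP\circ N\circ\cP^{-1}$ are supported on the diagonals of $Y$ and $\hat Y$, then the cohomology sheaves of $N$ are special.
\end{Lem}

\begin{proof}
Orlov [O, \S2] defines an equivalence $\Xi:\bD(Y\times\hat Y)\to\bD(Y\times Y)$. It is the Fourier transform in the second factor followed by a shear, and it takes $k(a,\alpha)$ to $\cP_\alpha$ placed on the graph of $t_a$. A sheaf supported at the origin is filtered by the annihilators of the powers of the maximal ideal. Hence $\Xi$ is exact on such sheaves and identifies them with the special sheaves. This proves the first assertion.

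The functor $\Xi$ is linear over the coordinate $a$. So $N$ is supported on the diagonal if and only if $\Xi^{-1}N$ is supported on $0\times\hat Y$. Under $\Xi$, conjugation by $\cP$ becomes the exchange of $Y$ and $\hat Y$, up to a sign and a twist by a line bundle [O, Theorem 2.10 and Corollary 2.13]. So our second hypothesis says that $\Xi^{-1}N$ is supported on $Y\times0$. Hence $\Xi^{-1}N$ is supported at the origin.
\end{proof}

Now let $\cB$ be constant, and let $M$ be as in (1). We may compose $M$ with shifts and with tensoring by line bundles, changing $P$ accordingly. So we may assume that $[M]=\Delta_*\kappa$, where $\kappa$ has rank one and $c_1(\kappa)=0$.

The algebra $\Phi_\cP\cB$ is a PBW algebra on $\hat Y$, so Lemma \ref{vector} applies to $M\circ\Phi_\cP^{-1}$. Its class $v$ is $\pm\ch\kappa$. Therefore $\ch\kappa=e^{c_1(\kappa)}=1$, and $[M]$ acts as the identity on cohomology.

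The same is then true of $\hat M=\Phi_\cP\circ M\circ\Phi_\cP^{-1}$, whose underlying complex of $\OO$-modules is $\cP\circ M\circ\cP^{-1}$. By Lemma \ref{graph}, $\hat M$ is supported on the graph of an automorphism $f$ of $\hat Y$. The formula in that lemma shows that $f_*$ is the identity on cohomology, so $f$ is a translation. Composing $M$ with a suitable $\cP_\alpha\otimes-$, we make $f$ the identity. Lemma \ref{special} now gives (2).

\subsection{}
Assume in addition that both algebras are tight, and put $\cA'=\Phi_P^{-1}\cA$. Consider the abelian category of coherent $\OO_Y\boxtimes\cB^{op}$-modules which are special as sheaves. Every nonzero object receives a nonzero map from $\OO_\Delta$, and hence one from $b(\cB)$. By tightness, a nonzero subobject of $b(\cB)$ contains $1$, so $b(\cB)$ is simple. As the category is noetherian, every object is a finite iterated extension of copies of $b(\cB)$.

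Let $H^i$ and $H^j$, with $i\le j$, be the lowest and highest nonzero cohomology sheaves of $M$. There is a nonzero composition $H^j\to b(\cB)\to H^i$, which gives a nonzero element of $\Ext^{i-j}(M,M)$. By \eqref{ext} and the tightness of $\cA'$, the negative Ext groups vanish and $\operatorname{End}(M)=\C$. So $i=j$ and our composition is an isomorphism. After a shift, $M\simeq b(\cB)$ as an $\OO_Y\boxtimes\cB^{op}$-module.

The commuting action of $\cA'$ is then given by a homomorphism of $D$-algebras $\cA'\to\cB$, and $M$ is restriction of scalars. Since $M$ is an equivalence, the unit $\cA'\to\cB\otimes_{\cA'}\cA'$ of its adjunction with induction is an isomorphism. This proves existence in (3).

Suppose that $P_1$ is another choice, and put $Q=P_1^{-1}\circ P$. Then $Q\circ b(\cB)\simeq b(\cB)$ as $\OO_Y\boxtimes\cB^{op}$-modules. Since $\cB$ is faithfully flat over $\OO_Y$, $Q$ is a sheaf supported on the diagonal. Being invertible, it takes skyscraper sheaves to skyscraper sheaves, and so equals $\Delta_*L$ for a line bundle $L$ [H, Corollary 5.23]. By Lemma \ref{res}, $[Q]=[\OO_\Delta]$, so $L$ is trivial. Finally, two isomorphisms $\cA'\simeq\cB$ giving isomorphic kernels differ by conjugation by a global unit commuting with $\OO_Y$. Such a unit is a scalar. This finishes the proof of Theorem \ref{converse}.\qed

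\section{Twisted differential operators}

\subsection{}
By [BB], tdo's on a complex abelian variety $X$ are classified by
$$\mathbb H^2(X,\Omega^{\ge1})=H^{2,0}\oplus H^{1,1}\subset H^2(X,\C),$$
and the automorphism group of each is $H^0(X,\Omega^1)$. We write $\cD_a$ for the tdo with class $a$, normalized so that $\cD_{c_1(L)}$ acts on $L$. Then $\cD_a^{op}\simeq\cD_{-a}$. We regard $a$ as an invariant $2$-form, that is, as an alternating form on $\Lie X\oplus\overline{\Lie X}$.

Let $W\subset\Lie X$ be a subspace. Central extensions of the Lie algebroid $W\otimes\OO_X$ by $\OO_X$ are classified by $\mathbb H^2(X,\Lambda^{\ge1}W^*\otimes\OO_X)$, and this group is computed by invariant Dolbeault forms. So the Picard algebroid of $\cD_a$ splits over $W\otimes\OO_X$ only if $a$ vanishes on $W\oplus\overline{\Lie X}$. Passing to determinants, we obtain the following fact.

\smallskip\noindent
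$(*)$ {\it If the part of the Picard algebroid of $\cD_a$ lying over $W\otimes\OO_X$ acts on a vector bundle $F$, with $1$ acting as the identity, then $a-c_1(F)/\rk F$ vanishes on $W\oplus\overline{\Lie X}$.}
\smallskip

\begin{Prop}\label{spinor}
Let $\Phi_P:\bD(Y)\to\bD(X)$ be an equivalence between abelian varieties. Then $\Phi_P\cD_b\simeq\cD_a$ if and only if $\Phi_P^H(e^b)\in\C^*\cdot e^a$.
\end{Prop}

\begin{proof}
Put $\cA=\Phi_P\cD_b$ and $g=\dim X=\dim Y$. It suffices to prove two statements.

(i) If $\cA\simeq\cD_a$, then $\Phi^H_P(e^b)$ is proportional to $e^a$.

(ii) If $\cA$ is not a tdo, then $\Phi^H_P(e^b)$ has rank zero.

By [O, Proposition 3.2 and Corollary 2.13], $P$ is a semi-homogeneous sheaf on $X\times Y$, up to a shift. Assume first that its rank is nonzero. By Lemma \ref{semi}(a), we may take $P$ to be a vector bundle with $\ch P=re^\delta$.

We have $\cA_1/\cA_0=\Lie Y\otimes\OO_X$. Let $\beta:\Lie Y\to\Lie X$ be the anchor map, so that $\cA$ is a tdo exactly when $\beta$ is bijective. The isomorphism $b(\cA)\circ P\simeq P\circ b(\cD_b)$ respects the filtrations and is the identity on the graded pieces. Hence, if $l\in\cA_1$ and $l'\in(\cD_b)_1$ are local lifts of $w\in\Lie Y$, the operator
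$$s\mapsto ls-sl'$$
preserves the subsheaf $P$ of this bimodule. It is a first order operator with symbol $(\beta w,w)$.

In case (i), apply $(*)$ to $P$, the tdo $\cD_a\boxtimes\cD_b^{op}$ and the graph of $\beta$. The form $\epsilon=a-b-\delta$ on $X\times Y$ vanishes on a subspace of codimension $g$, so $\epsilon^{g+1}=0$. Therefore $e^{-a}\Phi^H_P(e^b)=r\,p_{X*}e^{-\epsilon}$ lies in $H^0(X)$.

In case (ii), choose $w\ne0$ with $\beta w=0$. The operators above are $\OO_X$-linear, so they act on $P|_{x\times Y}$. By $(*)$ for $\cD_b^{op}$ and $W=\C w$, the form $b+\delta|_Y$ vanishes on a subspace of codimension $g-1$. So the rank $r\int_Ye^{b+\delta|_Y}$ of $\Phi_P^H(e^b)$ is zero.

For general $P$, take an ample $L$ on $Y$, and let $Q=\cP\otimes L^n$, viewed as a kernel from $\hat Y$ to $Y$. The rank of $P\circ Q$ is $\chi(P|_{x\times Y}\otimes L^n)$. The complex $P|_{x\times Y}$ is the image of $k(x)$ under an equivalence, so it is semi-homogeneous with nonzero Chern character. By Lemma \ref{semi}(b), this rank is nonzero for $n\gg0$. The kernel $Q^{-1}$ is a shifted line bundle, and $\Phi^H_{Q^{-1}}(e^b)$ has rank $\pm\int_Ye^{b-nc_1(L)}$, also nonzero for $n\gg0$. By the case already treated, $\Phi_{Q^{-1}}\cD_b$ is a tdo $\cD_{b'}$, with $e^{b'}$ proportional to $\Phi^H_{Q^{-1}}(e^b)$. It remains to apply the same case to $P\circ Q$ and $\cD_{b'}$.
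\end{proof}

\subsection{}
We can now classify the derived partners of a tdo. Here $Y$ is not assumed to be proper.

\begin{Thm}\label{torelli}
Let $\cD_a$ be a tdo on a complex abelian variety $X$, and let $\cD$ be a tdo on any smooth connected variety $Y$. Then $\bD(\cD)\simeq\bD(\cD_a)$ if and only if $Y$ is an abelian variety and the class $b$ of $\cD$ satisfies $\Phi_P^H(e^b)\in\C^*\cdot e^a$ for some equivalence $\Phi_P:\bD(Y)\to\bD(X)$. There is an exact sequence
$$0\to H^0(X,\Omega^1)\to\Aut\bD(\cD_a)\to\{\Phi\in\Aut\bD(X):\Phi^H(e^a)\in\C^*\cdot e^a\}\to1 .$$
\end{Thm}

\begin{proof}
The Hochschild homology of $\bD(\cD)$ is the hypercohomology of the derived tensor product of $b(\cD)$ with itself over $\cD\boxtimes\cD^{op}$. The twisting is trivial along the diagonal. So Kashiwara's equivalence identifies this complex with the de Rham complex of $Y$ shifted by $2\dim Y$, as in the untwisted case [W]. Thus $HH_0=H^{2\dim Y}(Y,\C)$, which is nonzero exactly when $Y$ is proper.

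An equivalence with $\bD(\cD_a)$ therefore forces $Y$ to be proper, and then abelian by Theorem \ref{converse}(1). Now $\cD$ is constant and tight, and the criterion follows from Theorem \ref{converse}(3), Theorem \ref{direct} and Proposition \ref{spinor}. By the uniqueness in Theorem \ref{converse}(3), the map $K\mapsto\Phi_P$ is a homomorphism whose kernel is the automorphism group of $\cD_a$. Its image is given by Proposition \ref{spinor}.
\end{proof}

\begin{Cor}
(1) If the sheaves of differential operators on a complex abelian variety $X$ and on a smooth connected variety $Y$ are derived equivalent, then $Y\simeq X$.

(2) Let $E$ and $E'$ be elliptic curves, and identify their second cohomology with $\C$ by the degree. Then $\cD_\lambda$ on $E$ and $\cD_\mu$ on $E'$ are derived equivalent if and only if $E\simeq E'$ and $\mu=(p\lambda+q)/(r\lambda+s)$ for integers $p,q,r,s$ with $ps-qr=1$.
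\end{Cor}

\begin{proof}
(1) By the theorem, $Y$ is abelian and $\Phi_P^H(1)$ is a multiple of $1$. By integrality it is $\pm1$. So the Fourier conjugate of $\Phi_P$ takes the class of a point to that of a point, up to a shift. Lemma \ref{graph} gives $\hat Y\simeq\hat X$.

(2) Derived equivalent elliptic curves are isomorphic, and $\Aut\bD(E)$ acts on rank and degree through a surjection onto $SL_2(\Z)$ [H]. The class $e^\lambda$ has rank $1$ and degree $\lambda$.
\end{proof}

\bigskip
\noindent{\bf References}
\bigskip

{\parindent=0pt\parskip=2pt

[BB] A.~Beilinson, J.~Bernstein, {\it A proof of Jantzen conjectures}, Adv. Soviet Math. 16, Part 1 (1993), 1--50.

[BK] A.~Belov-Kanel, M.~Kontsevich, {\it The Jacobian conjecture is stably equivalent to the Dixmier conjecture}, Mosc. Math. J. 7 (2007), 209--218.

[BMR] R.~Bezrukavnikov, I.~Mirkovi\'c, D.~Rumynin, {\it Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. 167 (2008), 945--991.

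[CNS] A.~Canonaco, A.~Neeman, P.~Stellari, {\it Uniqueness of enhancements for derived and geometric categories}, Forum Math. Sigma 10 (2022), e92.

[dJO] A.~J.~de Jong, M.~Olsson, {\it Point objects on abelian varieties}, arXiv:2209.05553.

[F] D.~Favero, {\it Reconstruction and finiteness results for Fourier--Mukai partners}, arXiv:0712.0201.

[H] D.~Huybrechts, {\it Fourier--Mukai transforms in algebraic geometry}, Oxford Univ. Press, 2006.

[HN] D.~Huybrechts, M.~Nieper-Wisskirchen, {\it Remarks on derived equivalences of Ricci-flat manifolds}, Math. Z. 267 (2011), 939--963.

[L] G.~Laumon, {\it Transformation de Fourier g\'en\'eralis\'ee}, alg-geom/9603004.

[La] T.~Lane, {\it Twisted derived equivalences between abelian varieties}, arXiv:2601.16871.

[LLT] Z.~Li, Z.~Lu, Z.~Tang, {\it Derived isogenies between abelian varieties}, arXiv:2510.22612.

[Lu] J.~Lurie, {\it Higher Algebra}, 2017.

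[M1] S.~Mukai, {\it Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. 18 (1978), 239--272.

[M2] S.~Mukai, {\it Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

[O] D.~Orlov, {\it Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. 66 (2002), 569--594.

[P] A.~Polishchuk, {\it Kernel algebras and generalized Fourier--Mukai transforms}, arXiv:0810.1542.

[PR] A.~Polishchuk, M.~Rothstein, {\it Fourier transform for D-algebras}, math/9901009 (cited in this numbering); part I in Duke Math. J. 109 (2001), 123--146.

[R] M.~Rothstein, {\it Sheaves with connection on abelian varieties}, Duke Math. J. 84 (1996), 565--598.

[Ri] M.~Rieffel, {\it $C^*$-algebras associated with irrational rotations}, Pacific J. Math. 93 (1981), 415--429.

[Ro] R.~Rouquier, {\it Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu 10 (2011), 713--751.

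[Ti] A.~Tikaradze, {\it On the isomorphism problem for the rings of differential operators on smooth affine varieties}, arXiv:1811.00182.

[To] B.~To\"en, {\it The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007), 615--667.

[W] M.~Wodzicki, {\it Cyclic homology of differential operators}, Duke Math. J. 54 (1987), 641--647.

}

\end{document}
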